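\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bk}{\Bbbk}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\AMod}{{}_A\!\Mod}
\newcommand{\ModA}{\Mod_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\tD}{\widetilde{\textup{\DH}}}
\newcommand{\oA}{\otimes_A}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem*{prop*}{Proposition}
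\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Jets as Symmetric Forms in Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the holonomic jet exact sequence of Flood, Mantegazza, and Winther, for an associative algebra $A$ with an exterior algebra $\Omega^\bullet_d$.
We adjoin to $\Omega^\bullet_d$ an element of square zero whose graded commutator is $d$, and show that the jet functors $J^n_d$ are the functors of symmetric forms of the enlarged algebra.
If $\Omega^1_d$, $\Omega^2_d$, and $\Omega^3_d$ are flat right $A$-modules and $J^{n-1}_d\to J^{n-2}_d$ is an epimorphism, one application of the snake lemma then gives the exact sequence $0\to S^n_d\to J^n_d\to J^{n-1}_d\to H^{n-2,2}_{\delta_d}$ and computes the cokernel of its last map.
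The cases $n=1,2$ and the semiholonomic jet exact sequence are instances of the same argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
On a manifold, two $n$-jets of sections of a vector bundle which agree to order $n-1$ differ by a symmetric $n$-form, and every $(n-1)$-jet extends to an $n$-jet.
These two facts make up the jet exact sequence, on which the notion of symbol and the formal theory of differential equations rest (cf.\ \cite{Spencer}).

Flood, Mantegazza, and Winther \cite{FMW} defined jet functors $J^n_d$, symmetric forms $S^n_d$, and Spencer $\delta$-cohomology over any associative algebra with an exterior algebra.
Their main theorem \cite[Theorem 8.30]{FMW} says that, under flatness assumptions, the jet sequence is exact up to an obstruction in Spencer $\delta$-cohomology.
The only earlier proof known to us is theirs.
It treats $2$-jets separately and derives an exact sequence for the auxiliary sesquiholonomic jets, drawing on the theory of semiholonomic jets.
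It then shows that the obstruction is a cocycle by a computation in the threefold iterated $1$-jet module \cite[Proposition 8.25, Lemmas 8.26--8.28]{FMW}.
The same authors later characterized holonomic jets by means of noncommutative Spencer operators \cite[\S3]{FMWconn}.

Our proof starts from the observation that the recursions defining $S^n_d$ and $J^n_d$ are the same recursion, applied to two graded algebras.
The first is $\Omega^\bullet_d$.
The second, $\hO$, is obtained from it by adjoining an element $\theta$ with $\theta^2=0$ and $[\theta,-]=d$.
The operator which defines holonomic jets in \cite{FMW} is the product of $\hO$, so the cocycle condition becomes the identity $\delta^2=0$ for $\hO$.
No auxiliary jet functors are needed, and all the maps in the resulting diagram are $A$-linear.

The algebra $\hO$ is not new.
Making a differential inner by adjoining a generator is the extended bimodule method of Woronowicz \cite{Woronowicz}.
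The closest earlier work is that of Positselski \cite[\S0.4 and Chapter 11]{PosSemi}, \cite[\S4]{PosRel}, in which $\hO$, together with the derivation $\partial/\partial\theta$, is called a quasi-differential ring.
In \cite{PosRel} it serves to prove a Poincar\'e--Birkhoff--Witt theorem for Koszul rings with finitely generated projective components, the Rees ring of the ``differential operators'' being quadratic dual to $\hO$.
Proposition \ref{prop:jets} is the counterpart of that idea for jets, and needs neither Koszulity nor projectivity.
Obtaining the obstruction to prolongation as a connecting map into Spencer cohomology is classical (cf.\ \cite{Goldschmidt,Spencer}), and is also the last step in \cite{FMW}.
What we add is the identification of the functors of \cite{FMW} in terms of $\hO$, and the proof which results from it.
We take only definitions from \cite{FMW}, and we use no theorem from the works just cited.

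\subsection{The noncommutative setting}
Let $A$ be a unital associative algebra over a commutative ring $\bk$.
An \emph{exterior algebra} over $A$ is a differential graded $\bk$-algebra $\Omega^\bullet_d=\bigoplus_{k\ge0}\Omega^k_d$, with $\Omega^0_d=A$, that is generated by $A$ and $dA$.
In particular, $\Omega^1_d$ is spanned by the elements $a\,db$, and $\Omega^2_d$ by products of two $1$-forms.

\subsubsection{Notation}
We write $\AMod$ and $\ModA$ for the categories of left and right $A$-modules, and $\otimes$ for $\otimes_\bk$.
After this introduction we drop the subscript $d$, write $\Omega$ for $\Omega^\bullet_d$, and denote the wedge product by juxtaposition.
We also fix an arbitrary $E$ in $\AMod$ and write $S^n$, $J^n$, and so on, for the values of the functors at $E$.
All constructions are natural in $E$, and exactness of a sequence of functors is checked at each $E$.
Modules with a negative index are zero.

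\subsection{Main results}
The definitions of symmetric forms, Spencer $\delta$-cohomology, and jets are recalled in \S\ref{s:sym} and \S\ref{ss:jetdef}.
The first two make sense for any graded algebra with degree zero part $A$.

\begin{prop*}[Proposition \ref{prop:jets}]
For every exterior algebra and every $n\ge0$, the holonomic jet functor $J^n_d$ is the functor of symmetric $n$-forms of $\hO$.
\end{prop*}

\begin{theo*}[Holonomic jet exact sequence. Theorem \ref{theo:main}]
Let $\Omega^1_d$, $\Omega^2_d$, and $\Omega^3_d$ be flat in $\ModA$, let $n\ge1$, and suppose that $J^{n-1}_d\to J^{n-2}_d$ is an epimorphism.
Then there is an exact sequence of endofunctors of $\AMod$
\[
0\longrightarrow S^n_d\xrightarrow{\ \iota^n_d\ }J^n_d\xrightarrow{\ \pi^{n,n-1}_d\ }J^{n-1}_d\xrightarrow{\ \eth^{n-1}_d\ }H^{n-2,2}_{\delta_d}\longrightarrow H^{n-2,2}(\hO)\longrightarrow0 .
\]
\end{theo*}

This contains \cite[Theorem 8.30]{FMW}, with the same map $\eth^{n-1}_d$ (Remark \ref{rmk:eth}).
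That theorem also assumes left exactness of the two preceding jet sequences, which turns out to be automatic.
The hypothesis on $J^{n-1}_d\to J^{n-2}_d$ holds if $H^{m,2}_{\delta_d}=0$ for $1\le m<n-2$, and this gives the version stated in the introduction of \cite{FMW} (Corollary \ref{cor:vanishing}).
Flatness of $\Omega^k_d$ is needed only when $k<n$, so the sharper statements of \cite{FMW} for $n\le3$ are included.
Finally, the semiholonomic jet exact sequence \cite[Theorem 5.38]{FMW} is the case $\Omega^2_d=0$ (Corollary \ref{cor:semi}).

\section{Symmetric forms and Spencer \texorpdfstring{$\delta$}{delta}-cohomology}\label{s:sym}
Let $B=\bigoplus_{k\ge0}B^k$ be a graded algebra with $B^0=A$.

\begin{defi}[Symmetric forms]\label{def:sym}
We define left $A$-modules $S^n_B$ and left $B$-linear maps $\delta\colon B\oA S^n_B\to B\oA S^{n-1}_B$ recursively.
Let $S^0_B=E$, with $\delta=0$ on $B\oA S^0_B$.
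For $n\ge1$, let
\begin{equation}
S^n_B=\ker\bigl(\delta\colon B^1\oA S^{n-1}_B\longrightarrow B^2\oA S^{n-2}_B\bigr),
\qquad
\delta(b\oA s)=bs\quad(b\in B,\ s\in S^n_B).
\end{equation}
The product $bs$ is taken in the left $B$-module $B\oA S^{n-1}_B$, which contains $S^n_B$.
\end{defi}

By $B$-linearity we have $\delta^2(b\oA s)=\delta(bs)=b\,\delta(s)=0$.

\begin{defi}[Spencer $\delta$-cohomology]
We set
\[
Z^{m,k}(B)=\ker\bigl(\delta\colon B^k\oA S^m_B\to B^{k+1}\oA S^{m-1}_B\bigr),
\qquad
H^{m,k}(B)=Z^{m,k}(B)\big/\delta\bigl(B^{k-1}\oA S^{m+1}_B\bigr).
\]
\end{defi}

For $B=\Omega$ these are the definitions of $S^n=S^n_\Omega$ and $H^{m,k}_{\delta_d}=H^{m,k}(\Omega)$ in \cite[\S\S6.2--6.3]{FMW}.
The differential there carries a sign $(-1)^k$, which changes neither kernels nor images.

\section{Holonomic jet functors}
\subsection{The \texorpdfstring{$n$}{n}-jet functor}\label{ss:jetdef}
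We recall the definitions of \cite[\S2.2, \S7.2, Definitions 8.1 and 8.8]{FMW}.
The $1$-jet bimodule is $J^1A=(A\otimes A)/N$, where $N$ consists of the sums $\sum_i a_i\otimes b_i$ with $\sum_i a_ib_i=0$ and $\sum_i a_i\,db_i=0$.
It comes with bimodule maps
\[
\iota^1_A\colon\Omega^1\to J^1A,\quad a\,db\mapsto[a\otimes b-ab\otimes1],
\qquad\qquad
\pi^{1,0}_A\colon J^1A\to A,\quad[a\otimes b]\mapsto ab.
\]
The bimodule $\Omega^1\ltimes\Omega^2$ is the right module $\Omega^1\oplus\Omega^2$ with left action $f\star(\alpha,\omega)=(f\alpha,(df)\alpha+f\omega)$.
It is the target of the map
\begin{equation}
\tD\colon J^1A\oA J^1A\longrightarrow\Omega^1\ltimes\Omega^2,
\qquad
[a\otimes b]\oA[c\otimes e]\longmapsto\bigl(a\,d(bc)\,e,\ da\,d(bc)\,e\bigr).
\end{equation}

\begin{defi}[Holonomic jets]\label{def:jets}
Let $J^0=E$ and $J^1=J^1A\oA E$.
For $n\ge2$, let $J^n$ be the kernel of the composition
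\begin{equation}\label{eq:jetdef}
J^1A\oA J^{n-1}\longrightarrow J^1A\oA J^1A\oA J^{n-2}\xrightarrow{\ \tD\oA\id\ }(\Omega^1\ltimes\Omega^2)\oA J^{n-2},
\end{equation}
whose first map is induced by the inclusion of $J^{n-1}$ in $J^1A\oA J^{n-2}$.
The \emph{$n$-jet sequence} is
\begin{equation}
0\longrightarrow S^n\xrightarrow{\ \iota^n\ }J^n\xrightarrow{\ \pi^{n,n-1}\ }J^{n-1}\longrightarrow0 .
\end{equation}
Here $\iota^0=\id_E$ and $\pi^{0,-1}=0$.
For $n\ge1$, the maps $\iota^n$ and $\pi^{n,n-1}$ are the restrictions of $\iota^1_A\oA\iota^{n-1}$ and $\pi^{1,0}_A\oA\id$, respectively.
\end{defi}

The proof of Proposition \ref{prop:jets} shows again that all of these maps are well defined.

\subsection{The extended exterior algebra}
For $\omega\in\Omega^k$ put $\bar\omega=(-1)^k\omega$, and extend this additively to $\Omega$.

\begin{lemma}\label{lemma:ext}
The exterior algebra $\Omega$ is a graded subalgebra of a graded algebra $\hO$ which has an element $\theta$ of degree $1$ such that
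\begin{equation}\label{eq:theta}
\theta^2=0,\qquad\theta\omega-\bar\omega\theta=d\omega\quad(\omega\in\Omega),
\end{equation}
and such that $\{1,\theta\}$ is a basis of $\hO$ both as a left and as a right $\Omega$-module.
\end{lemma}
\begin{proof}
In the algebra of $2\times2$ matrices over $\Omega$, make the identifications
\[
\omega=\begin{pmatrix}\omega&0\\ d\omega&\bar\omega\end{pmatrix},
\qquad
\theta=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The first is an algebra embedding by the Leibniz rule.
We have $\theta^2=0$ and $\theta\omega-\bar\omega\theta=\operatorname{diag}(d\omega,-d\bar\omega)$, which is the matrix of $d\omega$ because $d^2=0$.
Hence $\hO=\Omega+\Omega\theta=\Omega+\theta\Omega$ is a subalgebra.
The upper right entries of $\omega+\eta\theta$ and $\omega+\theta\eta$ are $\eta$ and $\bar\eta$, so $\{1,\theta\}$ is a basis on either side.
The relations \eqref{eq:theta} are homogeneous, so $\hO^k=\Omega^k\oplus\Omega^{k-1}\theta=\Omega^k\oplus\theta\Omega^{k-1}$ defines a grading.
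\end{proof}

Define $\partial\colon\hO^k\to\Omega^{k-1}$ by $\partial(\omega+\eta\theta)=\eta$.
This map is left $\Omega$-linear, and it is right $A$-linear because $\eta\theta a=\eta\,da+\eta a\theta$.
It is surjective, and its kernel $\Omega^k$ has the complement $\theta\Omega^{k-1}$ in $\ModA$.
Thus, for every $F$ in $\AMod$, we have an exact sequence in $\AMod$
\begin{equation}\label{es:partial}
0\longrightarrow\Omega^k\oA F\longrightarrow\hO^k\oA F\xrightarrow{\ \partial\ }\Omega^{k-1}\oA F\longrightarrow0,
\end{equation}
where $\partial$ stands for $\partial\oA\id$.
We regard the first map as an inclusion.

\subsection{Jets as symmetric forms}
\begin{prop}\label{prop:jets}
There are natural identifications $J^n=S^n_{\hO}$.
Under them, $\pi^{n,n-1}$ is the restriction of $\partial\colon\hO^1\oA J^{n-1}\to J^{n-1}$ for $n\ge1$, and the maps
\[
\iota\colon\Omega\oA S^n\longrightarrow\hO\oA J^n,\qquad\omega\oA s\longmapsto\omega\oA\iota^n(s),
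\]
commute with $\delta$.
\end{prop}
\begin{proof}
The bimodule map $A\otimes A\to\hO^1$ given by $a\otimes b\mapsto a\theta b=a\,db+ab\theta$ is surjective, with kernel $N$.
It identifies $J^1A$ with $\hO^1$, the map $\iota^1_A$ with the inclusion of $\Omega^1$, and $\pi^{1,0}_A$ with $\partial$.

The map $(\alpha,\omega)\mapsto\omega-\theta\alpha$ identifies the right modules $\Omega^1\ltimes\Omega^2$ and $\hO^2$.
For $f\in A$ we have $f\theta=\theta f-df$, and hence $\theta f\theta=-\theta\,df$.
Therefore
\begin{align}
f(\omega-\theta\alpha)&=(df)\alpha+f\omega-\theta f\alpha,\\
(a\theta b)(c\theta e)&=-a\theta\,d(bc)\,e=da\,d(bc)\,e-\theta a\,d(bc)\,e.\label{eq:product}
\end{align}
The first line says that this identification is left $A$-linear, and the second that $\tD$ is the product $\hO^1\oA\hO^1\to\hO^2$.
By induction on $n$, the composition \eqref{eq:jetdef} is then the map $\delta$ of $\hO$, and $J^n=S^n_{\hO}$.

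On $\Omega\oA S^0$ we have $\delta\iota=0=\iota\delta$.
If $\delta\iota=\iota\delta$ on $\Omega\oA S^{n-1}$, then $\iota$ maps the kernel $S^n$ into the kernel $J^n$, and this restriction is $\iota^n$ by definition.
As $\iota$ is left $\Omega$-linear, for $s\in S^n$ we get $\delta\iota(\omega\oA s)=\omega\,\iota(s)=\iota(\omega s)=\iota\delta(\omega\oA s)$.
\end{proof}

\section{Jet exact sequences}
\subsection{Holonomic jet exact sequence}
The following lemma locates the Spencer $\delta$-complex of $\Omega$ inside that of $\hO$.

\begin{lemma}\label{lemma:row}
For $k\ge1$ and $m\in\mathbb{Z}$, consider the sequence
\begin{equation}
0\longrightarrow\Omega^k\oA S^m\xrightarrow{\ \iota\ }\hO^k\oA J^m\xrightarrow{\ (\partial,\,\partial\delta)\ }(\Omega^{k-1}\oA J^m)\oplus(\Omega^k\oA J^{m-1}).
\end{equation}
\begin{enumerate}
\item\label{lemma:row:1} It is exact if $m\le0$, or if $\Omega^k$ is flat in $\ModA$ and the $m$-jet sequence is left exact.
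\item\label{lemma:row:2} Its last map is surjective if $\pi^{m,m-1}$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{es:partial}, the component $\partial$ is surjective with kernel $\Omega^k\oA J^m$.
This settles the case $m\le0$, where $S^m=J^m$ and $J^{m-1}=0$.
For $m\ge1$, $\omega\in\Omega^k$, and $x\in J^m$, left $\Omega$-linearity of $\partial$ gives
\[
\partial\delta(\omega\oA x)=\partial(\omega x)=\omega\oA\partial x=\omega\oA\pi^{m,m-1}(x).
\]
Thus $(\partial,\partial\delta)$ has the same kernel as $\id_{\Omega^k}\oA\pi^{m,m-1}$, and is surjective when that map is.
Both statements follow by applying $\Omega^k\oA-$ to the $m$-jet sequence.
\end{proof}

\begin{theo}[Holonomic jet exact sequence]\label{theo:main}
Let $\Omega$ be an exterior algebra over a $\bk$-algebra $A$, let $E$ be in $\AMod$, and let $n\ge1$.
\begin{enumerate}
\item\label{theo:main:1} If $\Omega^k$ is flat in $\ModA$ for $1\le k\le\min(2,n-1)$, then the $n$-jet sequence is left exact.
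\item\label{theo:main:2} If $\Omega^k$ is flat in $\ModA$ for $1\le k\le\min(3,n-1)$ and $\pi^{n-1,n-2}$ is surjective, then there is an exact sequence in $\AMod$, natural in $E$,
\begin{equation}\label{es:main}
0\to S^n\xrightarrow{\ \iota^n\ }J^n\xrightarrow{\ \pi^{n,n-1}\ }J^{n-1}\xrightarrow{\ \eth^{n-1}\ }H^{n-2,2}(\Omega)\to H^{n-2,2}(\hO)\to0.
\end{equation}
In particular, the $n$-jet sequence is exact if and only if $\eth^{n-1}=0$.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{prop:jets}, the following diagram in $\AMod$ commutes, and it is natural in $E$.
\begin{equation}\label{diag:main}
\begin{tikzcd}[column sep=32pt,row sep=26pt]
0\ar[r]&\Omega^1\oA S^{n-1}\ar[r,"\iota"]\ar[d,"\delta"]&\hO^1\oA J^{n-1}\ar[r,"{(\partial,\,\partial\delta)}"]\ar[d,"\delta"]&J^{n-1}\oplus(\Omega^1\oA J^{n-2})\ar[d,"\pr_2"]\\
0\ar[r]&Z^{n-2,2}(\Omega)\ar[r,"\iota"]&Z^{n-2,2}(\hO)\ar[r,"\partial"]&\Omega^1\oA J^{n-2}
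\end{tikzcd}
\end{equation}
The kernels of the vertical maps are $S^n$, $J^n$, and $J^{n-1}$, and the maps induced between them are $\iota^n$ and $\pi^{n,n-1}$.
The cokernels are $H^{n-2,2}(\Omega)$, $H^{n-2,2}(\hO)$, and $0$.

\eqref{theo:main:1}
By induction on $n$, the $m$-jet sequence is left exact for $1\le m<n$.
So Lemma \ref{lemma:row}.\eqref{lemma:row:1} applies to $(k,m)=(1,n-1)$ and $(2,n-2)$.
It shows that the top row is exact and that the lower map $\iota$ is injective.
In particular, $\iota^n$ is injective and $\pi^{n,n-1}\iota^n=0$.
If $x\in J^n$ and $\pi^{n,n-1}(x)=0$, then $x=\iota s$ for some $s\in\Omega^1\oA S^{n-1}$.
Since $\iota\delta s=\delta x=0$, we have $s\in S^n$.

\eqref{theo:main:2}
By \eqref{theo:main:1}, Lemma \ref{lemma:row}.\eqref{lemma:row:1} now applies to $(k,n-k)$ for $k=1,2,3$.
The top row is short exact, by Lemma \ref{lemma:row}.\eqref{lemma:row:2}.
In the bottom row, $\iota$ is injective and $\partial\iota=0$.
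Let $c\in Z^{n-2,2}(\hO)$ satisfy $\partial c=0$.
Then $(\partial,\partial\delta)c=0$, so the case $k=2$ gives $c=\iota z$ with $z\in\Omega^2\oA S^{n-2}$.
As $\iota\delta z=\delta c=0$, the case $k=3$ gives $\delta z=0$.
Hence the bottom row is exact, and the snake lemma yields \eqref{es:main}.
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $n\ge1$, let $\Omega^k$ be flat in $\ModA$ for $1\le k\le\min(3,n-1)$, and suppose that $H^{m,2}(\Omega)=0$ for $1\le m<n-2$.
Then we have the exact sequence \eqref{es:main}.
If also $H^{n-2,2}(\Omega)=0$, the $n$-jet sequence is exact.
In particular, the $1$-jet sequence is always exact, and the $2$-jet sequence is exact if $\Omega^1$ is flat in $\ModA$.
\end{cor}
\begin{proof}
We have $H^{-1,2}(\Omega)=0$ trivially, and $H^{0,2}(\Omega)=0$ because the product $\Omega^1\oA\Omega^1\to\Omega^2$ is surjective.
Starting from the surjection $\pi^{0,-1}\colon E\to0$, Theorem \ref{theo:main}.\eqref{theo:main:2} shows successively that $\pi^{r,r-1}$ is surjective for $r=1,\dots,n-1$.
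It therefore applies in order $n$.
\end{proof}

\begin{rmk}\label{rmk:eth}
The connecting map is computed as follows.
Given $x\in J^{n-1}$, choose $y\in\hO^1\oA J^{n-1}$ with $\partial y=x$ and $\partial\delta y=0$.
Then $\eth^{n-1}(x)=[z]$, where $\iota z=\delta y$.
Since $\partial(\omega-\theta\alpha)=\alpha$ for $\alpha\in\Omega^1$ and $\omega\in\Omega^2$, the condition $\partial\delta y=0$ says that the first component of \eqref{eq:jetdef} vanishes on $y$.
In the terminology of \cite[Definition 8.21]{FMW}, $y$ is a sesquiholonomic lift of $x$.
The map $\eth^{n-1}_d$ of \cite[Theorem 8.30]{FMW} sends $x$ to the class of the image of such a lift under \eqref{eq:jetdef}, so the two maps coincide.
\end{rmk}

\begin{rmk}
Flatness of $\Omega^3$ was used only to make $\id_{\Omega^3}\oA\iota^{n-3}$ injective.
It can be replaced by that condition, as in \cite[Remark 8.29]{FMW}.
\end{rmk}

\subsection{Semiholonomic jet exact sequence}
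Let $d\colon A\to\Omega^1$ be a first order differential calculus, that is, a $\bk$-linear derivation into a bimodule spanned by the elements $a\,db$.
Put $J^{(n)}=(J^1A)^{\oA n}\oA E$.
Applying $\pi^{1,0}_A$ to any one factor gives $n$ projections $J^{(n)}\to J^{(n-1)}$, whose equalizer is the \emph{semiholonomic jet module} $J^{[n]}$ \cite[Definition 5.22]{FMW}.

\begin{cor}\label{cor:semi}
If $\Omega^1$ is flat in $\ModA$, then for $n\ge1$ the map $(\iota^1_A)^{\oA n}\oA\id_E$ and the common restriction of the projections form an exact sequence
\begin{equation}
0\longrightarrow(\Omega^1)^{\oA n}\oA E\longrightarrow J^{[n]}\longrightarrow J^{[n-1]}\longrightarrow0.
\end{equation}
\end{cor}
\begin{proof}
Take the exterior algebra $\Omega=A\oplus\Omega^1$, which is zero in degrees at least $2$.
Then $S^n=(\Omega^1)^{\oA n}\oA E$ and $H^{\bullet,2}(\Omega)=0$, so all its jet sequences are exact by Corollary \ref{cor:vanishing}.
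The right module $J^1A=\hO^1\cong\Omega^1\oplus A$ is flat, so $J^n\subseteq\hO^1\oA J^{n-1}\subseteq J^{(n)}$.
It suffices to prove that $J^n=J^{[n]}$, which is clear for $n\le1$.

Let $n\ge2$.
By induction and flatness, $\hO^1\oA J^{n-1}$ is the equalizer of the projections in the rightmost $n-1$ factors.
For $u,v\in\hO^1$ we have $u(\partial v)-(\partial u)v=\partial(uv)$, since by \eqref{eq:product} both sides equal $a\,d(bc)\,e$ when $u=a\theta b$ and $v=c\theta e$.
On $\hO^1\oA J^{n-1}$, the difference of the projections in the two leftmost factors is therefore $\partial\delta$, followed by the inclusion $\Omega^1\oA J^{n-2}\subseteq J^{(n-1)}$.
As $\Omega^2=0$, the map $\partial$ is injective on $\hO^2\oA J^{n-2}$ by \eqref{es:partial}.
Hence $J^{[n]}=\ker\delta=J^n$.
\end{proof}

\end{document}
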